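\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IPS}{\textsf{\upshape IPS}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}

\title{Separating Symmetric IPS from IPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Ideal Proof System (\IPS) refutes a formula by means of an algebraic circuit. Dawar et al.\ introduced a version in which the circuit must respect the symmetries of the formula, and it has been asked whether this restriction yields strong lower bounds. We show that it does. In positive characteristic we prove an unconditional exponential lower bound for symmetric refutations of degree up to $N^{\delta}$ in the placeholder variables, where $N$ is the size of the formula. The depth and the degree in the other variables are arbitrary. For the full system, over finite fields and over $\Q$, we prove a feasible interpolation theorem. It follows that symmetric \IPS\ does not polynomially simulate \IPS, or even Frege, unless Blum integers can be factored by circuits of polynomial size. The proof evaluates a symmetric circuit at a satisfying assignment without knowing that assignment.
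\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of Cook and Reckhow~\cite{CR79}, a principal aim of proof complexity has been to prove lower bounds for ever stronger proof systems. Among the strongest under study is the Ideal Proof System (\IPS) of Grochow and Pitassi~\cite{GP18}. A refutation in this system is a single algebraic circuit, which takes as inputs the variables of the formula and one \emph{placeholder} variable for each axiom. The system simulates Extended Frege, and no superpolynomial lower bound is known for it on formulas in conjunctive normal form (CNFs). The known unconditional lower bounds restrict the circuit, for instance to be a multilinear formula, a read-once branching program or a circuit of constant depth~\cite{FSTW21,AF22,GHT22,HLT24}.

In circuit complexity, another restriction has proved fruitful, namely \emph{symmetry}. Symmetric Boolean circuits are closely tied to fixed-point logic with counting~\cite{AD17}. Symmetric algebraic circuits compute the determinant in polynomial size but need exponential size for the permanent~\cite{DW20}, and the symmetric versions of formulas, skew circuits and general circuits have been separated~\cite{DPS26}. The bounds for the permanent place no limit on the depth of the circuit.

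It is natural to try the same restriction on proofs. Dawar, Gr\"adel, Kullmann and Pago~\cite{DGKP25} defined \emph{symmetric} \IPS, in which a formula invariant under a group $\Gamma$ is to be refuted by a $\Gamma$-symmetric circuit. They related the system to fixed-point logic and choiceless computation, and they gave upper bounds for several standard families of formulas. To our knowledge, no superpolynomial lower bound that makes use of the symmetry has been obtained. Dawar, Dwivedi, Pago and Seppelt~\cite{DDPS26} ask whether symmetries can be exploited to prove strong lower bounds for this system, and suggest refutations of bounded depth as a first case.

We answer this question with two lower bounds, neither of which restricts the depth. The first (Theorem~\ref{thm:modular}) is unconditional and holds in every positive characteristic. It gives CNFs of size $N$ that have symmetric refutations linear in the placeholders, but for which all symmetric refutations of degree at most $N^{\delta}$ in the placeholders have size $2^{\Omega(N/\log N)}$. Size $O(N)$ suffices if either the symmetry or the degree bound is dropped. The second (Theorem~\ref{thm:main}) is our main result and concerns the full system. It gives CNFs of bounded width with polynomial-size Frege refutations and no polynomial-size symmetric \IPS\ refutations. This result is conditional: it assumes that factoring Blum integers is hard for polynomial-size circuits.

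The main result follows from an unconditional \emph{feasible interpolation} theorem, in the sense of Kraj\'\i\v{c}ek~\cite{Kra97}. Under cryptographic assumptions, Extended Frege and Frege do not have feasible interpolation~\cite{KP98,BPR00}. We show that symmetric \IPS\ does have it, once one half of the formula is suitably encoded. The encoding splits each bit of a satisfying assignment into shares on the vertices of an expander, in such a way that no gate of a small symmetric circuit can depend on the bit.

The proofs draw on several known ideas. We assign supports to gates as in~\cite{AD17,DW20}. We move parities along paths as in the construction of Cai, F\"urer and Immerman~\cite{CFI92}, and our inductions over circuits are versions of Duplicator's strategy in the bijection game~\cite{Hel96}. The first bound uses a symmetry that exists locally but not globally, as in the multipedes of~\cite{GS96}. The multiplication of shared bits and the simulation of local views are modelled on private circuits and zero-knowledge proofs~\cite{ISW03,IKOS07}. The resulting group is of Heisenberg type, and such groups have been used for a different purpose in~\cite{OAI26}.

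\section{Preliminaries}\label{sec:prelims}

All groups are finite and all logarithms are to base $2$. We write $\F_p$ for the field with $p$ elements.

\subsection{Symmetric Circuits}

A \emph{circuit} over a field $\F$ is a directed acyclic graph, possibly with parallel wires, with one output gate. Leaves are labelled by variables or constants, and the other gates by $+$ or $\times$. Fan-in is unbounded. The \emph{size} is the number of gates and wires. Over $\Q$ we add the bit lengths of the constants. We write $g(P)$ for the value of the gate $g$ under an assignment $P$.

Let $\Gamma$ act on the variables. It then acts on polynomials, and it acts on assignments by $(\gamma P)(x)=P(\gamma^{-1}x)$. A circuit is \emph{$\Gamma$-symmetric} if the action of every $\gamma\in\Gamma$ on the leaf labels extends to an automorphism of the circuit that fixes the output.

Working upwards from the leaves, we can merge gates that have the same label and the same multiset of children. This preserves symmetry and does not increase the size, and we always assume it has been done. Each $\gamma$ then has a unique extension. Thus $\Gamma$ acts on the gates, and
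\[
(\gamma g)(P)=g(\gamma^{-1}P).
\]
In a circuit of size $s$, the stabilizer of any gate has index at most $s$ in $\Gamma$.

\subsection{The Ideal Proof System}

Let $F$ be a CNF in variables $X$. We identify a clause with the product of the factors $1-x$, for its positive literals $x$, and the factors $x$, for its negative literals $\neg x$. The \emph{axioms} $\Acal$ of $F$ are these polynomials and the polynomials $x^2-x$ for $x\in X$. Let $Y=\{y_f \mid f\in\Acal\}$ be a set of new variables, the \emph{placeholders}.

\begin{definition}
An \emph{\IPS\ refutation} of $F$ is a circuit computing a polynomial $C(X,Y)$ with
\[
C(X,0)=0 \qquad\text{and}\qquad C(X,\Acal(X))=1,
\]
where $\Acal(X)$ denotes the substitution of $f$ for each $y_f$. Its \emph{placeholder degree} is the total degree of $C$ in $Y$. It is \emph{linear} if this degree is $1$.

If $\Gamma$ acts on $X$ and preserves the set of clauses, it acts on $Y$ by $\gamma y_f=y_{\gamma f}$. A refutation is \emph{$\Gamma$-symmetric} if it is a $\Gamma$-symmetric circuit for this action on $X\cup Y$.
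\end{definition}

Every unsatisfiable $\Gamma$-invariant CNF has a $\Gamma$-symmetric refutation, since any refutation $C$ gives the symmetric one $1-\prod_{\gamma\in\Gamma}(1-\gamma C)$. Over every field, \IPS\ polynomially simulates Frege~\cite{GP18}.

\subsection{Interpolation}

Let $A(\vec x,\vec c)$ and $B(\vec x',\vec c)$ be CNFs that have only the variables $\vec c$ in common and whose conjunction is unsatisfiable. An \emph{interpolant} is a Boolean circuit that, on input $\eta$, outputs $1$ if $A(\vec x,\eta)$ is satisfiable and $0$ if $B(\vec x',\eta)$ is satisfiable. We use the following result.

\begin{theorem}[Bonet, Pitassi and Raz~\cite{BPR00}]\label{thm:bpr}
There are $3$-CNFs $A_n(\vec x,\vec c)$ and $B_n(\vec x',\vec c)$ of size polynomial in $n$ such that $A_n\wedge B_n$ has Frege refutations of polynomial size, and such that interpolants of polynomial size would give circuits of polynomial size for factoring Blum integers.
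\end{theorem}

The restriction to $3$-CNFs is obtained in the usual way, by introducing variables for subformulas separately on each side.

\section{Supports and Flows}\label{sec:tools}

Both lower bounds use two facts. The first says that a gate in a small symmetric circuit is moved by only a few factors of a product group. Recall that a group is \emph{perfect} if it is generated by its commutators.

\begin{lemma}\label{lem:support}
Let $G_1,\ldots,G_n$ be perfect groups and let $H\leq G_1\times\cdots\times G_n$ have index at most $s$. Then $G_i\leq H$ for all but at most $2\log s$ indices $i$.
\end{lemma}
\begin{proof}
Let $\pi_i$ be the $i$th projection. Let $H_{\geq i}$ consist of the elements of $H$ that are trivial in the coordinates below $i$, and define $H_{\leq i}$ dually. Since $|H|=\prod_i|\pi_i(H_{\geq i})|$, at most $\log s$ indices have $\pi_i(H_{\geq i})\neq G_i$. The same holds for $H_{\leq i}$. For any remaining $i$, the commutators of elements of $H_{\geq i}$ with elements of $H_{\leq i}$ are trivial outside coordinate $i$, and they include all commutators of $G_i$.
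\end{proof}

The second fact concerns expanders. There is an $\varepsilon>0$ such that, for every sufficiently large even $m$, some connected $3$-regular graph $D_m$ on $m$ vertices has the following property: deleting at most $\varepsilon m$ edges leaves a component with more than $m/2$ vertices. Indeed, if no such component is left, then some union of components has between $m/4$ and $m/2$ vertices, and this is ruled out by edge expansion (see~\cite{HLW06}). We call this component the \emph{large} one.

Let $(V,E)$ be a disjoint union of one or more copies of $D_m$, with the edges oriented arbitrarily. For $t\in\F_p^E$, let $(\partial t)(v)$ be the sum of $t$ over the edges entering $v$ minus its sum over the edges leaving $v$. Call $S\subseteq E$ \emph{small} if $|S|\leq\varepsilon m$. For small $S$, let $N(S)$ be the set of vertices that lie outside the large component of their copy when $S$ is deleted. Let $\overline S$ consist of $S$ and all edges with an endpoint in $N(S)$.

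Note that $N(\emptyset)=\emptyset$, and that $v\in N(S)$ whenever $S$ contains all edges at $v$. If $S\subseteq S'$, then each large component for $S'$ lies inside the corresponding one for $S$. Hence $N(S)\subseteq N(S')$ and $\overline S\subseteq\overline{S'}$.

\begin{lemma}\label{lem:flow}
Let $S\subseteq S'$ be small, and let $z:N(S')\to\F_p$ vanish on $N(S)$. There is a $t\in\F_p^E$ that vanishes on $\overline S$ and such that $\partial t$ agrees with $z$ on $N(S')$.
\end{lemma}
\begin{proof}
By linearity we may assume that $z$ is the indicator of a vertex $v\in N(S')\setminus N(S)$. Then $v$ lies in a large component for $S$. This component contains a path from $v$ to a vertex outside $N(S')$, and the path avoids $\overline S$. Take for $t$ a unit flow along the path towards $v$.
\end{proof}

\section{A Lower Bound in Positive Characteristic}\label{sec:modular}

In this section $\F$ is any field of characteristic $p>0$. Implied constants may depend on $p$.

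\subsection{Formulas}

Let $G=\Alt(p+3)$, which is perfect. Fix $\theta\in G$ of order $p$ and let $Z=\langle\theta\rangle$. Let $(V,E)$ consist of $r\geq1$ copies of $D_m$, and put $q=p^r$. In the $i$th copy choose a vertex $v_i$ and attach a \emph{half-edge} $e_i$, which enters $v_i$ and has no other endpoint. Put $E^+=E\cup\{e_1,\ldots,e_r\}$, write $E^+(v)$ for the members of $E^+$ at $v$, and extend $\partial$ to $\F_p^{E^+}$. The sum of $\partial t$ over the $i$th copy is then $t(e_i)$.

Our group is $\Gamma=G^{E^+}$. For $t\in\F_p^{E^+}$ we write $\widehat t=(\theta^{t(e)})_{e}\in\Gamma$. For $v\in V$ let
\[
Z_v=\{(\theta^{t(e)})_{e\in E^+(v)} \mid (\partial t)(v)=0\},
\]
and let $\Omega_v$ be the set of left cosets of $Z_v$ in $G^{E^+(v)}$. A coset $\omega=(a_e)_eZ_v$ determines the cosets $\omega_e=a_eZ$ in $G$. For a tuple $\vec\omega=(\omega^1,\ldots,\omega^r)\in\Omega_{v_1}\times\cdots\times\Omega_{v_r}$, let $K(\vec\omega)=\omega^1_{e_1}\times\cdots\times\omega^r_{e_r}$. This is a subset of $G^r$ of size $q$.

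\begin{definition}
The formula $H_{m,r}$ has variables $x_\omega$, for $v\in V$ and $\omega\in\Omega_v$, and $u_a$, for $a\in G^r$. Its clauses are:
\begin{enumerate}
\item $\bigvee_{\omega\in\Omega_v}x_\omega$, for each $v$;
\item $\bigvee_{\omega\in T}\neg x_\omega$, for each $v$ and each $T\subseteq\Omega_v$ with $|T|\geq2$;
\item $\neg x_\omega\vee\neg x_{\omega'}$, for each edge $e=vv'$ and all $\omega\in\Omega_v$, $\omega'\in\Omega_{v'}$ with $\omega_e\neq\omega'_e$;
\item $\neg x_{\omega^1}\vee\cdots\vee\neg x_{\omega^r}\vee u_a$, for each $\vec\omega$ and each $a\in K(\vec\omega)$;
\item $\neg u_a$, for each $a$.
\end{enumerate}
\end{definition}

The group $\Gamma$ acts on the indices of the variables by left multiplication, using the coordinates $e_1,\ldots,e_r$ for the $u_a$. The formula is $\Gamma$-invariant. It has size $O(rm)+2^{O(r)}$ and width $O(r)$.

\subsection{Refutations}

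\begin{proposition}\label{prop:short}
$H_{m,r}$ has a linear refutation of size $2^{O(r)}$. It also has a $\Gamma$-symmetric refutation of size $2^{O(r)}$. Both have constant depth.
\end{proposition}
\begin{proof}
Write $y_v$, $y_T$, $y_{\vec\omega,a}$ and $y_a$ for the placeholders of the clauses of types 1, 2, 4 and 5. Put $X_i=\sum_{\omega\in\Omega_{v_i}}x_\omega$ and $X_{\vec\omega}=\prod_ix_{\omega^i}$, so that $\prod_iX_i=\sum_{\vec\omega}X_{\vec\omega}$. Let
\[
\ell_i=1-y_{v_i}+\sum_{T\subseteq\Omega_{v_i},\,|T|\geq2}(-1)^{|T|}y_T
\qquad\text{and}\qquad
\ell_{\vec\omega,a}=y_{\vec\omega,a}+X_{\vec\omega}\,y_a .
\]
At $Y=0$ these are $1$ and $0$. On substituting the axioms they become $X_i$ and $X_{\vec\omega}$. Choose any $a(\vec\omega)\in K(\vec\omega)$ for each $\vec\omega$. The two refutations are
\[
\sum_iX_1\cdots X_{i-1}(1-\ell_i)+\sum_{\vec\omega}\ell_{\vec\omega,a(\vec\omega)}
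\qquad\text{and}\qquad
1-\prod_i\ell_i^{\,q}+\sum_{\vec\omega}\ \prod_{a\in K(\vec\omega)}\ell_{\vec\omega,a}.
\]
For the second we use that taking $q$th powers is additive.
\end{proof}

In positive characteristic, an unsatisfiable formula need not have a refutation that is both linear and symmetric. We therefore check that our lower bound is not vacuous.

\begin{proposition}\label{prop:exists}
$H_{m,r}$ has a linear $\Gamma$-symmetric refutation.
\end{proposition}
\begin{proof}
It suffices to find polynomials $h_f(X)$, for $f\in\Acal$, with $h_{\gamma f}=\gamma h_f$ and $\sum_fh_ff=1$. Then $\sum_fh_fy_f$ is invariant, and its expansion as a sum of monomials is a symmetric circuit. These conditions are linear equations over $\F$ in the coefficients of the $h_f$, so we may assume that $\F$ is algebraically closed.

Let $P\in\F^X$, let $\Gamma_P$ be its stabilizer, and let $\Pi$ be a Sylow $p$-subgroup of $\Gamma_P$. We claim that some axiom fixed by $\Pi$ is non-zero at $P$. Suppose not. The clauses of type~1 are fixed, so for each $v$ there is an $\omega(v)\in\Omega_v$ with $P(x_{\omega(v)})=1$. Then $P$ is $1$ on the whole $\Pi$-orbit $T$ of $\omega(v)$. If $|T|\geq2$, the clause of type~2 for $T$ is fixed and non-zero. So $\Pi$ fixes every $\omega(v)$. The clauses of type~3 now show that there are $a_e\in G$ with $\omega(v)_e=a_eZ$ for all $v$ and all $e\in E^+(v)$.

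The stabilizer of $\omega(v)$ in $G^{E^+(v)}$ is $(a_e)_eZ_v(a_e)_e^{-1}$. Hence every element of $\Pi$ has the form $(a_e\theta^{t(e)}a_e^{-1})_e$ with $\partial t=0$. Summing over the $i$th copy gives $t(e_i)=0$, so $\Pi$ fixes every $u_a$. Take $\vec\omega=(\omega(v_i))_i$ and $a\in K(\vec\omega)$. The corresponding clauses of types~4 and~5 are fixed by $\Pi$, and their values $1-P(u_a)$ and $P(u_a)$ cannot both vanish. This proves the claim.

The sums $\sum_fh_ff$ with $h_{\gamma f}=\gamma h_f$ form an ideal $\mathcal{J}$ of the invariant ring $\F[X]^\Gamma$. Suppose that it is proper. As $\F[X]$ is integral over $\F[X]^\Gamma$, the ideal $\mathcal J$ then vanishes at some point $P$. Take an axiom $f$ as in the claim and let $\Gamma_f$ be its stabilizer. There is a $\Gamma_f$-invariant polynomial $h$ that is $1$ on the orbit $\Gamma_fP$ and $0$ on the rest of $\Gamma P$: interpolate these values and multiply together the $\Gamma_f$-translates of the result. The polynomial $\sum_{\gamma\in\Gamma/\Gamma_f}\gamma(hf)$ lies in $\mathcal{J}$. Only the cosets that meet $\Gamma_P$ contribute to its value at $P$, which is therefore
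\[
[\Gamma_P:\Gamma_P\cap\Gamma_f]\cdot f(P).
\]
This is non-zero because $\Pi\leq\Gamma_P\cap\Gamma_f$, a contradiction. So $1\in\mathcal{J}$.
\end{proof}

The argument above shows that an assignment satisfying the clauses of types 1--3 has no symmetry that acts non-trivially at a half-edge. A small symmetric circuit nevertheless behaves as though such symmetries existed.

\begin{lemma}\label{lem:modular}
If $H_{m,r}$ has a $\Gamma$-symmetric refutation of size $s$ and placeholder degree less than $q$, then $4\log s+6r+6>\varepsilon m$.
\end{lemma}
\begin{proof}
Suppose that $C$ is such a refutation and $4\log s+6r+6\leq\varepsilon m$. Let $S_0$ be the set of edges of $E$ at $v_1,\ldots,v_r$. By Lemma~\ref{lem:support}, we can choose for each gate $g$ a set $S(g)$ with $S_0\subseteq S(g)\subseteq E$ and $|S(g)|\leq2\log s+3r+3$ such that:
\begin{itemize}
\item $\widehat t$ fixes $g$ whenever $t$ vanishes on $S(g)$ and on the half-edges; and
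\item if $g$ is a leaf $x_\omega$ with $\omega\in\Omega_v$, then $S(g)$ contains the edges of $E$ at $v$.
\end{itemize}
The elements $\widehat t$ commute, so we can arrange that $S(\widehat tg)=S(g)$ for all $t$. For the output gate we take $S_0$. The union of any two of these sets is small.

Let $\vec\omega_0=(Z_{v_1},\ldots,Z_{v_r})$, so that $K(\vec\omega_0)=Z^r$. For $z\in\F_p^V$ we define an assignment $P_z$. At each $v$ it sets $x_\omega=1$ for the coset $\omega=\{(\theta^{t(e)})_{e\in E^+(v)}\mid(\partial t)(v)=z(v)\}$. It sets each $y_{\vec\omega_0,a}$, for $a\in Z^r$, to an indeterminate $\lambda_a$. It sets all other variables and placeholders to $0$. If $t$ vanishes on $S_0$ and on the half-edges, then $\widehat tP_z=P_{z+\partial t}$.

We show by induction on the height of $g$ that $g(P_z)$ depends only on the restriction of $z$ to $N(S(g))$. This is clear for leaves. Let $g$ be an internal gate with $S(g)=S$, and let $z$ and $z'$ agree on $N(S)$. Fix $T$ and consider the children $g'$ of $g$ with $S(g')=T$. By Lemma~\ref{lem:flow} there is a $t$, vanishing on $S$ and on the half-edges, such that $z+\partial t$ and $z'$ agree on $N(S\cup T)$. For each of these children, the induction hypothesis gives
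\[
g'(P_{z'})=g'(P_{z+\partial t})=(\widehat t^{\,-1}g')(P_z).
\]
Since $\widehat t$ fixes $g$, it permutes these children and preserves the multiplicities of their wires. So they supply the same multiset of values under $P_z$ and $P_{z'}$. This holds for every $T$, and hence $g(P_z)=g(P_{z'})$.

Let $\Theta(\lambda)=C(P_0)$. Given any values $t(e_1),\ldots,t(e_r)$, Lemma~\ref{lem:flow} for $\emptyset\subseteq S_0$ lets us choose $t$ on $E$ so that $\partial t$ vanishes on $N(S_0)$. In particular it vanishes at each $v_i$, so $\widehat t$ fixes $\vec\omega_0$. Thus $\widehat tP_0$ is $P_{\partial t}$ with the indices of the $\lambda_a$ translated by $(\theta^{-t(e_i)})_i$. We have $C(\widehat tP_0)=C(P_0)$ by symmetry, and $C(P_{\partial t})=C(P_0)$ by the previous paragraph. Therefore $\Theta$ is invariant under the regular action of $Z^r$ on its $q$ variables.

As $\Theta$ has degree less than $q$, none of its non-constant monomials is fixed by $Z^r$. Their orbits thus have size divisible by $p$, and so $\Theta(1,\ldots,1)=\Theta(0,\ldots,0)=0$. On the other hand, the only axioms that are non-zero at $P_0$ are the $q$ clauses of type~4 for $\vec\omega_0$, and each has value $1$. Since $C$ is a refutation, $\Theta(1,\ldots,1)=1$. This is a contradiction.
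\end{proof}

\begin{theorem}\label{thm:modular}
For every prime $p$ there are a $\delta>0$ and an infinite family of CNFs with groups of symmetries such that, over every field of characteristic $p$, a member of size $N$ has:
\begin{enumerate}
\item a linear refutation of size $O(N)$ and a symmetric refutation of size $O(N)$;
\item a refutation that is both linear and symmetric; and
\item only refutations of size $2^{\Omega(N/\log N)}$ among those that are symmetric and have placeholder degree at most $N^\delta$.
\end{enumerate}
There is also a family of bounded width with properties 1 and 2 whose linear symmetric refutations have size $2^{\Omega(N)}$.
\end{theorem}
\begin{proof}
Take $H_{m,r}$ with $r=\lfloor\delta'\log m\rfloor$, where $\delta'>0$ is so small that all the bounds $2^{O(r)}$ above are at most $m$. Then $N=\Theta(m\log m)$, and $p^r>N^\delta$ for a suitable $\delta>0$ and all large $m$. Apply Propositions~\ref{prop:short} and~\ref{prop:exists} and Lemma~\ref{lem:modular}. For the last statement take $r=1$.
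\end{proof}

\section{Hiding a Satisfying Assignment}\label{sec:hiding}

We turn to the full system. Fix $3$-CNFs $A(\vec x,\vec c)$ and $B(\vec x',\vec c)$. In this section we replace $A$ by a highly symmetric formula that is satisfiable for the same values of $\vec c$. From now on $(V,E)$ is a single copy of $D_m$. The construction is carried out over $\F_2$, whatever the field of the refutation.

\subsection{Transcripts}

We first write $A$ as a system of quadratic equations over $\F_2$. Take an unknown for each variable of $A$, and equate the unknown for each common variable $c$ with $c$. For each clause, let $\lambda_1,\lambda_2,\lambda_3$ be the affine forms that equal $1$ when the respective literals are false. Take a new unknown $\mu$ and the equations $\mu=\lambda_1\lambda_2$ and $\mu\lambda_3=0$. After replacing linear terms by their squares, we have unknowns $\tau_j$, for $j\in J$, and equations
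\begin{equation}\label{eq:system}
\sum_{(j,k)\in M_i}\tau_j\tau_k=\beta_i\qquad(i\in I).
\end{equation}
Each equation has at most three unknowns, and each $\beta_i$ is a constant or a common variable. For families of vectors $a=(a^j)_{j\in J}$ and $b=(b^j)_{j\in J}$ we write $a\otimes_ib=\sum_{(j,k)\in M_i}a^j\otimes b^k$. Fix a vertex $v_0$ and let $\mathbf{1}_0\in\F_2^V$ be its indicator.

\begin{definition}
A \emph{transcript} $\xi=(z,w,w')$ consists of vectors $z^j\in\F_2^V$, for $j\in J$, and $w_i\in\F_2^{E\times V}$ and $w'_i\in\F_2^{V\times E}$, for $i\in I$. The \emph{check} $(i,v,v')$ is the $(v,v')$ coordinate of the equation
\begin{equation}\label{eq:check}
(\partial\otimes1)w_i+(1\otimes\partial)w'_i+z\otimes_iz=\beta_i\,\mathbf{1}_0\otimes\mathbf{1}_0 .
\end{equation}
\end{definition}

Summing all coordinates of~\eqref{eq:check} cancels $w_i$ and $w'_i$, and gives~\eqref{eq:system} for $\tau_j=\sum_vz^j(v)$. Conversely, a solution of~\eqref{eq:system} gives a transcript that passes all checks, with $z^j=\tau_j\mathbf{1}_0$ and $w=w'=0$.

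Let $\Gcal$ be the group of pairs $(t,u)$, where $t^j\in\F_2^E$ for $j\in J$ and $u_i\in\F_2^{E\times E}$ for $i\in I$, with the product
\[
(t,u)(t',u')=\bigl(t+t',\ (u_i+u'_i+t\otimes_it')_{i\in I}\bigr).
\]
We define $\xi\cdot(t,u)$ to be the transcript with components
\begin{equation}\label{eq:action}
z^j+\partial t^j,\qquad
w_i+t\otimes_i(z+\partial t)+(1\otimes\partial)u_i,\qquad
w'_i+z\otimes_it+(\partial\otimes1)u_i .
\end{equation}

\begin{proposition}\label{prop:action}
This is a right action of $\Gcal$ on transcripts, and it preserves the left-hand side of~\eqref{eq:check}.
\end{proposition}
\begin{proof}
Applying $(t,u)$ and then $(t',u')$ differs from applying $(t+t',u+u')$ by $t\otimes_i\partial t'$ in $w_i$ and by $\partial t\otimes_it'$ in $w'_i$. This is exactly the effect of adding $t\otimes_it'$ to $u_i+u'_i$.

Under $(t,u)$, the sum of the first two terms of~\eqref{eq:check} changes by $\partial t\otimes_i(z+\partial t)+z\otimes_i\partial t$, since the two occurrences of $(\partial\otimes\partial)u_i$ cancel. The third term changes by the same amount.
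\end{proof}

For $S\subseteq E$, let $\Gcal_S$ consist of the pairs $(t,u)$ in which every $t^j$ vanishes on $S$ and every $u_i$ vanishes on $S\times S$. Restriction to $S$ and $S\times S$ respects the product, so $\Gcal_S$ is a normal subgroup of $\Gcal$.

\subsection{Views}

Fix Boolean values $\eta$ for $\vec c$. Let $S$ be small and write $N=N(S)$. The \emph{$S$-view} of a transcript consists of the restrictions of each $z^j$ to $N$, each $w_i$ to $\overline S\times N$, and each $w'_i$ to $N\times\overline S$. The transcript is \emph{$S$-valid} if it passes the checks $(i,v,v')$ with $v,v'\in N$. These checks involve only the $S$-view.

The action of $\Gcal$ preserves $S$-validity. By~\eqref{eq:action}, the $S$-view of $\xi\gamma$ is determined by $\gamma$ and the $S$-view of $\xi$, and the two views coincide if $\gamma\in\Gcal_{\overline S}$.

The next lemma is the main property of the construction. It says that a valid view can always be extended, and that the extension is unique up to symmetry. This is so whether or not $A(\vec x,\eta)$ is satisfiable.

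\begin{lemma}\label{lem:extend}
Let $S\subseteq S'$ be small.
\begin{enumerate}
\item For every $S$-valid $\xi$ there is an $S'$-valid $\xi'$ with the same $S$-view.
\item If $\xi$ and $\xi'$ are $S'$-valid and have the same $S$-view, there is a $\gamma\in\Gcal_S$ such that $\xi\gamma$ and $\xi'$ have the same $S'$-view.
\end{enumerate}
In both cases the required object can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $U=\F_2^{\overline{S'}}$ and $W=\F_2^{N(S')}$, and let $d:U\to W$ be induced by $\partial$. Let $U_0\subseteq U$ consist of the vectors vanishing on $\overline S$, and $W_0\subseteq W$ of those vanishing on $N(S)$. Then $dU_0\subseteq W_0$. Lemma~\ref{lem:flow}, applied to $S\subseteq S'$ and to $\emptyset\subseteq S'$, gives $dU_0=W_0$ and $dU=W$. Consider the maps
\[
U\otimes U\ \xrightarrow{\ d_2\ }\ (U\otimes W)\oplus(W\otimes U)\ \xrightarrow{\ d_1\ }\ W\otimes W,
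\]
where $d_2u=((1\otimes d)u,(d\otimes1)u)$ and $d_1(w,w')=(d\otimes1)w+(1\otimes d)w'$. Call an element of any of these three spaces \emph{new} if it vanishes at every coordinate whose two indices both lie in $\overline S\cup N(S)$. We claim that:
\begin{itemize}
\item every new element of $W\otimes W$ is the image under $d_1$ of a new element; and
\item every new element of $\ker d_1$ is the image under $d_2$ of a new element.
\end{itemize}

To prove this, choose a basis $(\mathbf b_l)$ of $W$ that contains a basis of $W_0$. Choose $\mathbf a_l\in U$ with $d\mathbf a_l=\mathbf b_l$, taking $\mathbf a_l\in U_0$ whenever $\mathbf b_l\in W_0$. Choose also a basis $(\mathbf k_l)$ of $\ker d$ that contains a basis of $U_0\cap\ker d$. This splits $d:U\to W$ as a direct sum of pieces $\langle\mathbf a_l\rangle\to\langle\mathbf b_l\rangle$ and $\langle\mathbf k_l\rangle\to0$, and $U_0\to W_0$ is the sum of some of these pieces. The displayed sequence splits accordingly, with one summand for each ordered pair of pieces. The new elements form the sum of those summands in which at least one piece belongs to $U_0\to W_0$. Each summand has one of the forms
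\[
\F_2\xrightarrow{\,x\mapsto(x,x)\,}\F_2^2\xrightarrow{\,+\,}\F_2,\qquad
\F_2\xrightarrow{\,\cong\,}\F_2\to0,\qquad
\F_2\to0\to0 .
\]
In each of them the second map is onto and its kernel is the image of the first. The claim follows.

For part 1, consider the difference of the two sides of~\eqref{eq:check} for $\xi$, restricted to $N(S')\times N(S')$. It is new because $\xi$ is $S$-valid. For each $i$, add to $(w_i,w'_i)$ a new preimage of this difference under $d_1$.

For part 2, first use Lemma~\ref{lem:flow} to find vectors $t^j$, vanishing on $\overline S$, such that the $z$-components of $\xi\cdot(t,0)$ and $\xi'$ agree on $N(S')$. These two transcripts are $S'$-valid and still have the same $S$-view. So for each $i$, the difference of their components $(w_i,w'_i)$ in the $S'$-view is a new element of $\ker d_1$. Write it as $d_2u_i$ with $u_i$ new, and extend $u_i$ by zero to $E\times E$. Then $\gamma=(t,0)(0,u)$ lies in $\Gcal_{\overline S}\subseteq\Gcal_S$ and is as required.

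Each step amounts to solving a system of linear equations over $\F_2$.
\end{proof}

\subsection{Formulas}

We now define a formula that states the checks for all $\Gcal$-translates of a transcript at once.

The coordinates of an element of $\Gcal$ are called \emph{sites}. There are \emph{lower} sites $(j,e)$, for the bits $t^j(e)$, and \emph{upper} sites $(i,e,e')$, for the bits $u_i(e,e')$. The sites \emph{below} $(i,e,e')$ are the $(k,e')$ such that $\tau_k$ occurs in equation $i$. A set of sites is \emph{closed} if it contains the sites below each of its upper sites.

Let $\Lambda=\F_2\times\{1,2,3,4\}$. A \emph{frame} is a map $\phi$ from the sites to $\Lambda$. Its first components form an element $\rho(\phi)\in\Gcal$. For each site $\sigma$ we define a group $G_\sigma$ of permutations of the frames, which changes only the value at $\sigma$. If $\sigma$ is a lower site, an element of $G_\sigma$ applies a fixed member of $\Alt(\Lambda)$ to this value. If $\sigma$ is an upper site, it applies a member of $\Alt(\Lambda)$ that is an arbitrary function of the values below $\sigma$. Each $G_\sigma$ is a direct power of $\Alt(8)$, and so is perfect.

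Let $\Gamma$ be the group generated by all the $G_\sigma$. The groups at the lower sites generate their direct product, and so do the groups at the upper sites. For every closed set $\Sigma$ of sites, $\Gamma$ acts on $\Lambda^\Sigma$.

For $\gamma\in\Gcal$, let $\widehat\gamma$ be the permutation of the frames that preserves second components and satisfies $\rho(\widehat\gamma\phi)=\gamma\rho(\phi)$. At each site, $\widehat\gamma$ either flips the first component or leaves it alone, and which it does depends only on the values below that site. A flip is an even permutation of $\Lambda$. So $\widehat\gamma$ is a product of one element from each $G_\sigma$, with the upper sites treated first. Thus $\gamma\mapsto\widehat\gamma$ is a homomorphism $\Gcal\to\Gamma$. If $\gamma\in\Gcal_S$, then the factor of $\widehat\gamma$ is trivial at every site whose edges all lie in $S$.

An \emph{entry} $b$ is a coordinate of a transcript, that is, one of $z^j(v)$, $w_i(e,v)$ and $w'_i(v,e)$. Let $E(b)$ consist of the edges at $v$, together with $e$ in the last two cases. Let $\Sigma(b)$ consist of the sites whose edges lie in $E(b)$ and whose first index is $j$ (in the first case), or is $i$ or the index of an unknown of equation $i$ (in the other two cases). This is a closed set of bounded size. By~\eqref{eq:action}, the entry $b$ of $\xi\gamma$ depends on $\gamma$ only through the sites in $\Sigma(b)$. For a check $\chi$, let $\Sigma(\chi)$ be the union of the sets $\Sigma(b)$ over the boundedly many entries $b$ in $\chi$.

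\begin{definition}
The formula $L_m(A,B)$ has the variables $\vec c$ and $\vec x'$, and a variable $x_{b,\phi}$ for each entry $b$ and each $\phi\in\Lambda^{\Sigma(b)}$. It contains the clauses of $B$. In addition, for each check $\chi$ and each $\phi\in\Lambda^{\Sigma(\chi)}$, replace every entry $b$ in $\chi$ by $x_{b,\phi|_{\Sigma(b)}}$, and include one clause for each assignment to the variables of the resulting equation that falsifies it.
\end{definition}

This formula has bounded width, and its size is polynomial in $m$ and the sizes of $A$ and $B$. It is invariant under $\Gamma$, which acts by $\gamma x_{b,\phi}=x_{b,\gamma\phi}$ and fixes $\vec c$ and $\vec x'$.

A transcript $\xi$ gives the Boolean assignment
\[
P_\xi(x_{b,\phi})=(\xi\cdot\rho(\phi))(b),
\]
where $\phi$ is extended arbitrarily to a frame. We read these bits as the elements $0$ and $1$ of $\F$. By Proposition~\ref{prop:action}, if $\xi$ passes all checks for $\eta$, then $P_\xi$ and $\eta$ satisfy all clauses that come from checks. Moreover, for every $\xi$ and every $\gamma\in\Gcal$,
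\begin{equation}\label{eq:equivariant}
P_\xi(\widehat\gamma x_{b,\phi})=P_{\xi\gamma}(x_{b,\phi}).
\end{equation}

A proof that may break the symmetry has no difficulty with the encoding.

\begin{proposition}\label{prop:frege}
If $A\wedge B$ has a Frege refutation of size $s$, then $L_m(A,B)$ has a Frege refutation of size polynomial in $s$, $m$ and the sizes of $A$ and $B$.
\end{proposition}
\begin{proof}
Fix one frame and use only the clauses given by its restrictions. Up to renaming, they state that a single transcript passes all checks. Let $\tau_j$ be a balanced formula for the parity of the $m$ variables $z^j(v)$. Frege has polynomial-size proofs that parity sums can be rearranged and that conjunction distributes over them; this is a simple case of the formalization of counting in~\cite{Bus87}. So it can sum the $m^2$ checks for each $i$ and obtain~\eqref{eq:system}. Each clause of $A$, with the appropriate formulas $\tau_j$ substituted for $\vec x$, follows from boundedly many of these equations. It remains to make the same substitution in the given refutation.
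\end{proof}

\section{Separation of Symmetric IPS from IPS}\label{sec:result}

Let $C$ be a $\Gamma$-symmetric refutation of $L_m(A,B)$ of size $s\geq2$, where $12\log s\leq\varepsilon m$. Our aim is to compute, from $\eta$ alone, the result of substituting $P_\xi$ into $C$ for a transcript $\xi$ that passes all checks.

\begin{lemma}\label{lem:gates}
One can assign to each gate $g$ a set $S(g)$ of at most $6\log s$ edges such that:
\begin{enumerate}
\item $\widehat\gamma g=g$ for all $\gamma\in\Gcal_{S(g)}$;
\item $S(\widehat\gamma g)=S(g)$ for all $\gamma\in\Gcal$; and
\item $S(g)=E(b)$ if $g$ is a leaf $x_{b,\phi}$, and $S(g)=\emptyset$ if $g$ is the output.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:support} to the stabilizer of $g$ in the product of the lower groups, and again in the product of the upper groups. It shows that $G_\sigma$ fixes $g$ for all but at most $2\log s$ lower and $2\log s$ upper sites $\sigma$. Let $S(g)$ consist of the edges of these exceptional sites. For $\gamma\in\Gcal_{S(g)}$, the element $\widehat\gamma$ is a product of elements of non-exceptional groups $G_\sigma$, so part 1 holds. The sets prescribed in part 3 also satisfy part 1. Since each $\Gcal_S$ is normal in $\Gcal$, we can use the same set throughout each $\Gcal$-orbit of gates.
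\end{proof}

The union of any two of these sets is small. Let $\Bcal$ consist of the clauses of $B$ and the Boolean axioms for $\vec x'$, and let $Y_B$ be the set of their placeholders. The variables $\vec x'$ and $Y_B$ are fixed by $\Gamma$.

Fix $\eta$. We extend each $P_\xi$ by sending $\vec c$ to $\eta$, sending all placeholders outside $Y_B$ to $0$, and leaving $\vec x'$ and $Y_B$ as indeterminates. Thus $g(P_\xi)\in\F[\vec x',Y_B]$ for every gate $g$.

The value $g(P_\xi)$ depends in general on all of $\xi$. We define a substitute $[g,\xi]$ that depends only on the $S(g)$-view. The idea is to repair the transcript each time we pass from a gate to a child, so that a failed check is never encountered.

\begin{lemma}\label{lem:value}
There are polynomials $[g,\xi]\in\F[\vec x',Y_B]$, defined for all gates $g$ and all $S(g)$-valid transcripts $\xi$, with the following properties.
\begin{enumerate}
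\item If $g$ is a leaf, then $[g,\xi]=g(P_\xi)$.
\item Let $g$ be internal. For each set $T$ assigned to a child of $g$, let $\xi^T$ be any $(S(g)\cup T)$-valid transcript with the same $S(g)$-view as $\xi$. Then $[g,\xi]$ is the result of applying the operation of $g$ to the polynomials $[g',\xi^{S(g')}]$, where $g'$ ranges over the children of $g$ with multiplicity.
\item $[g,\xi]$ depends only on $g$ and the $S(g)$-view of $\xi$.
\item $[\widehat\gamma g,\xi]=[g,\xi\gamma]$ for all $\gamma\in\Gcal$.
\item If $\xi$ passes all checks, then $[g,\xi]=g(P_\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take parts 1 and 2 as the definition and argue by induction on height. For a leaf $x_{b,\phi}$, the entry $b$ belongs to the $E(b)$-view, which gives part 3, and~\eqref{eq:equivariant} gives part 4. Any other leaf has a value that is independent of $\xi$ and constant on its orbit. Part 5 is immediate for leaves.

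Let $g$ be internal and write $S=S(g)$. The transcripts $\xi^T$ exist by Lemma~\ref{lem:extend}(1). Fix $T$, and let $\zeta$ and $\zeta'$ be two $(S\cup T)$-valid transcripts with the same $S$-view. By Lemma~\ref{lem:extend}(2), there is a $\gamma\in\Gcal_S$ such that $\zeta\gamma$ and $\zeta'$ have the same $(S\cup T)$-view, and hence the same $T$-view. For each child $g'$ with $S(g')=T$, the induction hypothesis gives
\[
[g',\zeta']=[g',\zeta\gamma]=[\widehat\gamma g',\zeta].
\]
By Lemma~\ref{lem:gates}, $\widehat\gamma$ fixes $g$ and permutes these children, preserving multiplicities. So $\zeta$ and $\zeta'$ give the same multiset of polynomials. This shows that $[g,\xi]$ is well defined, and it also proves part 3.

For part 4, note that the transcripts $\xi^T\gamma$ are admissible choices for $\xi\gamma$, and that $\widehat\gamma$ maps the children of $g$ to those of $\widehat\gamma g$. Now apply part 4 to the children. For part 5, choose $\xi^T=\xi$ for every $T$.
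\end{proof}

Every transcript is $\emptyset$-valid and has an empty $\emptyset$-view. So for the output gate $g$, the polynomial $[g,\xi]$ does not depend on $\xi$. We denote it by $C_\eta(\vec x',Y_B)$. It is defined even when $A(\vec x,\eta)$ is unsatisfiable.

\begin{lemma}\label{lem:compute}
A circuit for $C_\eta$ can be computed from $\eta$ in time polynomial in $s$, $m$ and the sizes of $A$ and $B$, given advice of polynomial length that does not depend on $\eta$.
\end{lemma}
\begin{proof}
The advice consists of $A$, $D_m$, the circuit $C$, the sets $S(g)$, and the permutation of the gates induced by $\widehat\gamma$ for each $\gamma\in\Gcal$ with a single non-zero coordinate. Any $(t,u)\in\Gcal$ can be written efficiently as a product of polynomially many such elements: multiply those needed for $t$, and then correct the upper coordinates. So we can compute $\widehat\gamma g$ from any $\gamma$ and $g$.

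For each set $S$ assigned to a gate, compute an $S$-valid transcript $\xi_S$ by Lemma~\ref{lem:extend}(1) for $\emptyset\subseteq S$. The new circuit has a gate $g^*$ for each gate $g$ of $C$, and $g^*$ is to compute $[g,\xi_{S(g)}]$. If $g$ is a leaf, this is a known constant or a variable.

Let $g$ be internal and write $S=S(g)$. For each set $T$ assigned to a child of $g$, compute an $(S\cup T)$-valid $\xi^T$ with the same $S$-view as $\xi_S$. Then use Lemma~\ref{lem:extend}(2) for $\emptyset\subseteq T$ to compute a $\gamma$ such that $\xi_T\gamma$ and $\xi^T$ have the same $T$-view. For each child $g'$ with $S(g')=T$ we have
\[
[g',\xi^T]=[g',\xi_T\gamma]=[\widehat\gamma g',\xi_T],
\]
which is the polynomial to be computed by $(\widehat\gamma g')^*$. So we give $g^*$ the operation of $g$, and we replace each wire from $g'$ to $g$ by a wire from $(\widehat\gamma g')^*$ to $g^*$. Automorphisms preserve height, so the result is acyclic. It is correct by Lemma~\ref{lem:value}(2).
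\end{proof}

\begin{theorem}\label{thm:interpolation}
Let $\F$ be a fixed finite field or $\Q$. If $L_m(A,B)$ has a $\Gamma$-symmetric \IPS\ refutation over $\F$ of size $s\leq2^{\varepsilon m/12}$, then $A$ and $B$ have an interpolant of size polynomial in $s$, $m$ and the sizes of $A$ and $B$.
\end{theorem}
\begin{proof}
Given $\eta$, use Lemma~\ref{lem:compute} to construct a circuit for
\[
R_\eta(\vec x')=C_\eta\bigl(\vec x',\Bcal(\vec x',\eta)\bigr)-C_\eta(\vec x',0).
\]

Suppose that $A(\vec x,\eta)$ is satisfiable. Then some transcript $\xi$ passes all checks, and $C_\eta=C(P_\xi)$ by Lemma~\ref{lem:value}(5). Every axiom outside $\Bcal$ vanishes under $P_\xi$, so the value $0$ given to its placeholder is also the value of the axiom. Since $C$ is a refutation, the first term of $R_\eta$ is the constant $1$ and the second is $0$. So $R_\eta$ is the constant polynomial $1$.

Suppose instead that a Boolean assignment $\alpha$ satisfies $B(\vec x',\eta)$. Then $\Bcal(\alpha,\eta)=0$, so the two terms of $R_\eta$ agree at $\alpha$. Thus $R_\eta(\alpha)=0$, and $R_\eta$ is not the constant polynomial $1$.

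It therefore suffices to test whether $R_\eta-1$ is the zero polynomial. Identity testing for circuits over a finite field or over $\Q$ is in $\mathrm{coRP}$, with no bound on the degree~\cite{Sch80,IM83}. Hence it has Boolean circuits of polynomial size.
\end{proof}

We can now prove the separation.

\begin{theorem}\label{thm:main}
There are CNFs $F_n$ of bounded width and polynomial size, invariant under groups $\Gamma_n$, with the following properties.
\begin{enumerate}
\item The $F_n$ have Frege refutations of polynomial size, and hence \IPS\ refutations of polynomial size over every field.
\item Unless Blum integers can be factored by circuits of polynomial size, the $F_n$ have no $\Gamma_n$-symmetric \IPS\ refutations of polynomial size over any fixed finite field or over $\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $A_n$ and $B_n$ from Theorem~\ref{thm:bpr}. For large $n$ let $F_n=L_{2n}(A_n,B_n)$, and let $\Gamma_n$ be the associated group. Part 1 follows from Proposition~\ref{prop:frege}. Suppose that the $F_n$ have symmetric refutations of polynomial size $s(n)$. Then $s(n)\leq2^{\varepsilon n/6}$ for all large $n$, and Theorem~\ref{thm:interpolation} gives interpolants of polynomial size for $A_n$ and $B_n$. By Theorem~\ref{thm:bpr}, Blum integers can then be factored by circuits of polynomial size.
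\end{proof}

\section{Conclusion}

We have shown that symmetry yields lower bounds for \IPS\ refutations of arbitrary depth. In positive characteristic it forces exponential size when the placeholder degree is below a fixed power of the size of the formula. For the full system it gives feasible interpolation on the formulas $L_m(A,B)$, and so makes the system strictly weaker than \IPS\ if factoring is hard. Factoring enters only through Theorem~\ref{thm:bpr}. Any family $A_n\wedge B_n$ with short Frege refutations and no small interpolants would serve equally well.

We have not obtained an unconditional lower bound for the full system. The argument of Section~\ref{sec:modular} depends on orbits whose size is zero in the field, and by Proposition~\ref{prop:short} it cannot be extended to arbitrary placeholder degree. In characteristic zero, we do not know an unconditional superpolynomial lower bound on CNFs even for symmetric refutations of constant depth.

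Our formulas were also constructed for the purpose. It remains open whether a standard family, such as the formulas asserting that two non-isomorphic graphs are isomorphic, is hard for symmetric \IPS.

\end{document}
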